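# A FUNCTIONAL LIMIT THEOREM FOR PLANAR RANDOM WALKS WITH A CURVED MEMBRANE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walk on $\mathbb Z^2$ which follows one centered law inside a large smooth curve, another one outside, and arbitrary elliptic laws at bounded distance from the curve. No periodicity, reversibility or smallness is assumed. We prove that every diffusive limit is a skew diffusion with a local time drift along the curve. The whole sequence converges when the perturbation is locally ergodic. The main tool is an $L^q$ bound for the Green function along the curve, obtained from an almost holomorphic function with values in a sector.

*Keywords and phrases:* oscillating random walk, membrane, skew Brownian motion, invariance principle, Hardy spaces

## 1. Model and setting

### 1.1. Introduction

Let $\Gamma\subset\mathbb R^2$ be a $C^\infty$ Jordan curve, with interior $D_+$ and exterior $D_-$. For $x\in\Gamma$, let $n(x)$ be the unit normal pointing into $D_+$ and $\tau(x)$ the counterclockwise unit tangent. Fix a smooth function $\rho$, bounded together with its derivatives, such that $\pm\rho>0$ on $D_\pm$. We require $\rho$ to be the signed distance to $\Gamma$ near $\Gamma$ and to stay away from $0$ elsewhere. For $N\ge1$ and $y\in\mathbb Z^2$, put $s(y)=N\rho(y/N)$. Near the curve $N\Gamma$, this is the signed distance to it.

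Fix $\kappa>0$, a finite set $\Lambda\subset\mathbb Z^2$ containing the four unit vectors, and $R\ge\max_{z\in\Lambda}|z|$. Let $\mathcal P$ be the set of probability measures on $\Lambda$ giving mass at least $\kappa$ to each unit vector. For each $N$, consider a Markov chain $(X_k)_{k\geq 0}$ on $\mathbb Z^2$ which jumps from $y$ to $y+z$ with probability $P_N(y,z)$. Our standing assumptions are the following.

**H1** *Every law $P_N(y,\cdot)$ belongs to $\mathcal P$.*

**H2** *There are centered laws $\mu_\pm\in\mathcal P$, with covariance matrices $a_\pm$, such that $P_N(y,\cdot)=\mu_\pm$ whenever $\pm s(y)>R$.*

The set $\{|s|\le R\}$ is the *membrane*. The walk visits it about $N$ times in $N^2$ steps, so a drift on the membrane survives in the diffusive limit. The problem is to identify this limit.

Walks which change their law across a hyperplane go back to Kemperman [9]. On the line, a local perturbation produces a skew Brownian motion, by Harrison and Shepp [8] and Minlos and Zhizhina [12]; see also the survey [15]. In higher dimension, flat periodic interfaces were treated by Hairer and Manson [7] for diffusions, and by Bogdanskii, Pavlyukevich and Pilipenko [2] for lattice walks. The limits are generalized diffusions in the sense of Portenko [16].

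For curved boundaries, limit theorems are known for particular rules, such as the reversible reflection of [3] or the semipermeable membrane of [18]. Related results on oscillating Neumann conditions appear in [1, 5]. To our knowledge, the case of a general curved membrane was open, even for a circle with a fixed local rule.

Two difficulties arise. First, the lattice meets the curve in a different way at each point, and a drift of order one might concentrate the visits on a small, atypical part of the membrane. Second, no continuity of the limiting coefficients is available, so uniqueness of the limit has to be proved for measurable ones. We resolve both by complex analysis. The method is planar, and we make no claim in higher dimension.

### 1.2. Main results

Let $\mathcal D$ be the space of continuous functions $f$ on $\mathbb R^2$ whose restrictions $f_\pm$ to $\overline{D_\pm}$ are smooth and bounded together with their derivatives. Given Borel functions $p:\Gamma\to[0,1]$ and $b:\Gamma\to\mathbb R$, with $b$ bounded, set
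$$
\mathcal Af=\tfrac12\operatorname{tr}(a_\pm\nabla^2f_\pm)\ \text{ on }D_\pm,\qquad 
\mathcal Tf=p\,\partial_nf_+-(1-p)\,\partial_nf_-+b\,\partial_\tau f\ \text{ on }\Gamma .
$$
A continuous adapted process $Z$ *solves* $\mathrm{MP}(p,b)$ if it spends zero time on $\Gamma$ and
$$
f(Z_t)-\int_0^t\mathcal Af(Z_u)\,du-\int_0^t\mathcal Tf(Z_u)\,dL_u
$$
is a martingale for every $f\in\mathcal D$. Here $L$ is a continuous adapted nondecreasing process, with $L_0=0$, which increases only when $Z\in\Gamma$. Thus $Z$ has covariance $a_\pm$ in $D_\pm$ and singular drift $((2p-1)n+b\tau)(Z)\,dL$.

Put $Z^N_t=X_{\lfloor N^2t\rfloor}/N$. Convergence in law refers to the Skorokhod space.

**Theorem 1.1.** *Assume* **H1**–**H2**. *From any sequence $N\to\infty$ one can extract a subsequence, and find deterministic functions $p,b$ as above, with the following property. For every $x\in\mathbb R^2$, the problem $\mathrm{MP}(p,b)$ has a solution $Z$ starting from $x$, unique in law, and $Z^N$ converges in law to $Z$ along the subsequence whenever $X_0/N\to x$.*

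Convergence of the whole sequence requires a link between the different $P_N$. Let $\Omega=\mathbb R\times\mathcal P^{\mathbb Z^2}$, with elements $\omega=(s,(\omega_y)_y)$. Define the environment seen from a site $y$, and the shifts attached to $x\in\Gamma$, by
$$
\omega^N(y)=\big(s(y),(P_N(y+y',\cdot))_{y'}\big),\qquad T^x_z\omega=\big(s+z\cdot n(x),(\omega_{y+z})_y\big).
$$

**H3** *The measures $N^{-1}\sum_y\delta_{(y/N,\,\omega^N(y))}$ converge vaguely to $dx\,Q_x(d\omega)$, where $dx$ is arc length on $\Gamma$. For a.e. $x$, the Radon measure $Q_x$ is invariant and ergodic under $(T^x_z)_{z\in\mathbb Z^2}$.*

Let $\Omega_0$ be the closed set of those $\omega$ for which $\omega_0=\mu_\pm$ if $\pm s>R$. A Radon measure on $\Omega$ is *$x$-stationary* if it is carried by $\Omega_0$ and invariant for the kernel $\mathbf P_x\varphi(\omega)=\sum_z\omega_0(z)\varphi(T_z^x\omega)$. Put
$$
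u_\pm(x,\omega)=\sum_z\omega_0(z)\big[(s+z\cdot n(x))^\pm-s^\pm\big],\qquad u_0(x,\omega)=\sum_z\omega_0(z)\,z\cdot\tau(x).
$$
On $\Omega_0$, these continuous functions vanish for $|s|>R$.

**Theorem 1.2.** *Assume* **H1**–**H3**. *For a.e. $x\in\Gamma$ there is a unique $x$-stationary measure $m_x\ll Q_x$ with $\int(u_++u_-)\,dm_x=1$. The conclusion of Theorem 1.1 holds for the whole sequence, with*
$$
p(x)=\int u_+\,dm_x,\qquad b(x)=\int u_0\,dm_x .
$$

**Corollary 1.3.** *Assume* **H1**–**H2**. *Suppose that the points of $\Gamma$ whose normal is parallel to a lattice vector form a set of zero length, as happens when $\Gamma$ is analytic or strictly convex. Then the whole sequence converges in each of the following cases.*

- *The law $P_N(y,\cdot)$ is a fixed function of the pattern $\{z\in\Lambda:y+z\in ND_+\}$.*
- *On the membrane $P_N(y,\cdot)=\mu_y$, where $(\mu_y)_{y\in\mathbb Z^2}$ is i.i.d. in $\mathcal P$. Convergence then holds for almost every realization, with nonrandom $p$ and $b$.*

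### 1.3. Notations

We write $\varepsilon=1/N$ and always take $N$ large. The nearest point projection onto $\Gamma$ is denoted by $\pi$. The notation $A\preceq B$ means $A\le CB$ with $C$ independent of $N$ and of the starting point, and $A\asymp B$ means $A\preceq B\preceq A$. Finally,
$$
\mathcal Lf(y)=\sum_zP_N(y,z)\big(f(y+z)-f(y)\big),\qquad G\varphi(y)=\sum_{k\ge0}e^{-\varepsilon^2k}\,\mathbb E_y\varphi(X_k).
$$

*Section 2 gathers estimates on the walk near the membrane. Section 3 contains the two main steps: the $L^q$ bound, and uniqueness for the martingale problem. The results above are proved in Section 4.*

## 2. Auxiliary results for the random walk

### 2.1. Time spent near the membrane

Choose $\beta$ with $\kappa\cosh(\beta/2)\ge3$. For $K\ge R$, let $h_K$ be a smooth even convex function, equal to $\cosh\beta s$ for $|s|\le K+R$ and affine for $s\ge K+R+1$. For any unit vector $n$, one of the four unit steps increases $|s|$ by at least $1/2$. Hence
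$$
\sum_z\mu(z)h_K(s+z\cdot n)-h_K(s)\ge2\qquad(\mu\in\mathcal P,\ |s|\le K).\tag{2.1}
$$
Moreover $s(y+z)-s(y)=z\cdot\nabla\rho(\varepsilon y)+O(\varepsilon)$. Using (2.1) when $|s|\le K$, and convexity and centering otherwise, we get
$$
\mathcal L\big(\varepsilon h_K(s)\big)\ge\varepsilon\mathbf 1_{\{|s|\le K\}}-C\varepsilon^2.\tag{2.2}
$$
Put $\ell^K_t=\varepsilon\,\#\{k<N^2t:|s(X_k)|\le K\}$.

**Lemma 2.1.** *(a) There is a martingale $M$ with increments $O(\varepsilon)$ such that, for $t<t'$,*
$$
\ell^K_{t'}-\ell^K_t\le C(\varepsilon+t'-t)+\max_{N^2t\le i,j\le N^2t'}|M_i-M_j|.
$$
*In particular $\mathbb E(\ell^K_t)^2\preceq(1+t)^2$.*

*(b) For small $\delta>0$, $\ \limsup_N\mathbb E\int_0^t\mathbf 1_{\{|\rho(Z_u^N)|<\delta\}}du\preceq\delta(1+t)$.*

*Proof.* (a) Let $M$ be the martingale part of $\varepsilon h_K(s(X_k))$. Sum (2.2) between the first and last visits to $\{|s|\le K\}$ in the time interval. At both visits, $\varepsilon h_K(s)=O(\varepsilon)$.

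(b) Take a smooth convex $\psi$ with $\psi(0)=0$, $|\psi'|\le2\delta$ and $\psi''\ge1$ on $[-\delta,\delta]$. Let $f(y)=\psi(\rho(\varepsilon y))$, so that $|f|\preceq\delta$. Off the membrane,
$$\mathcal Lf\ge\varepsilon^2\big(c\mathbf 1_{\{|\rho|<\delta\}}-C\delta-o(1)\big).$$
On the membrane, $|\mathcal Lf|\preceq\delta\varepsilon$. Sum over $k<N^2t$ and apply (a). ∎

### 2.2. Crossing the membrane

**Lemma 2.2.** *Let $a>0$ be small, $N\ge N(a)$, and $\sigma=\inf\{k:|\rho(\varepsilon X_k)|\ge a\}$. With constants independent of $a$,*
$$
\mathbb E[\varepsilon^2\sigma]\preceq a^2,\qquad \mathbb E\max_{k\le\sigma}|\varepsilon X_k-\varepsilon X_0|\preceq a .
$$
*If $X_0$ lies in the membrane, each sign of $\rho(\varepsilon X_\sigma)$ has probability bounded below.*

*Proof.* We may assume $\sigma>0$. Let $T=\varepsilon^2\sigma$ and $\ell=\ell^R_T$. Optional stopping, applied first at bounded times to $\varepsilon h_R(s)$ and to $\rho^2$, gives
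$$
\mathbb E\ell\preceq a+\mathbb ET,\qquad \mathbb ET\preceq a^2+\varepsilon\,\mathbb E\ell .
$$
Hence $\mathbb ET\preceq a^2$ and $\mathbb E\ell\preceq a$. Up to time $\sigma$, the process $\varepsilon X$ is a martingale with increments $O(\varepsilon)$ plus a drift of total variation at most $R\ell$. This proves the second bound.

Now let $X_0$ lie in the membrane. Stopping $|\rho|$ gives $a\preceq\varepsilon+\mathbb E\ell+\mathbb ET$, so $\mathbb E\ell\succeq a$. Let $h$ be positive and convex, equal to $e^{\beta s}$ on $[-2R,2R]$, constant near $-\infty$ and affine near $+\infty$. As in (2.2), $\mathcal L(\varepsilon h(s))\ge c\varepsilon\mathbf 1_{\{|s|\le R\}}-C\varepsilon^2$. Therefore
$$
a\preceq\mathbb E\big[\varepsilon h(s(X_\sigma))\big]\preceq a\,\mathbb P[\rho(\varepsilon X_\sigma)>0]+\varepsilon .
$$
For the other sign, use $h(-s)$. ∎

For $x\in\Gamma$, write $O(\delta)=\{y:|\varepsilon y-x|\ge\delta\}$.

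**Lemma 2.3.** *There exist $\gamma,\delta_0>0$ with the following property. Let $x\in\Gamma$, $0<\delta<\delta'\le\delta_0$ and $N\ge N(\delta)$. Let $\varphi_*\not\equiv0$ vanish on $O(\delta)$, and let $|\varphi|\le\varphi_*$. Then the oscillation of $G\varphi/G\varphi_*$ on $O(\delta')$ is $\preceq(\delta/\delta')^\gamma$.*

*Proof.* We use the classical planar loop argument to obtain a Harnack inequality. Call $f$ harmonic at $y$ if $f(y)=e^{-\varepsilon^2}\mathbb E_yf(X_1)$. Let $f$ be bounded on $\mathbb Z^2$, and nonnegative and harmonic on $O(\delta)$. We claim that
$$
f(y_1)\preceq f(y_2)\qquad\text{for }y_1,y_2\in O(3\delta)\setminus O(4\delta),\tag{2.3}
$$
with a constant independent of $x$ and $\delta$.

Assume $f(y_1)>0$. From a site of $O(\delta)$ where $f>0$, some step multiplies $f$ by at least $e^{\varepsilon^2}$. Since $f$ is bounded, there is a path from $y_1$ to the complement of $O(\delta)$, with steps in $\Lambda$, along which $f\ge f(y_1)$.

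Start the walk at $y_2$. With probability bounded below, before time $N^2$ and before leaving $O(3\delta/2)$, its rescaled polygonal trajectory makes a loop around $x$ inside the annulus of radii $2\delta$ and $3\delta$. To see this, prescribe a route which crosses $\Gamma$ transversally a bounded number of times and closes by a transversal self-crossing. Off the membrane, the walk follows the route with probability bounded below, by Donsker's theorem and Brownian scaling. At each meeting with the membrane, and at the start if $y_2$ is close to it, apply Lemma 2.2 and Markov's inequality, with $a$ a small fixed multiple of $\delta$.

Such a loop passes within distance $2R$ of a vertex of the path. From there, **H1** lets the walk hit that vertex with probability bounded below. Optional stopping gives (2.3).

Let $[A_j,B_j]$ be the smallest interval containing the values of $G\varphi/G\varphi_*$ on $O(4^j\delta)$. The functions $G\varphi-A_jG\varphi_*$ and $B_jG\varphi_*-G\varphi$ are nonnegative and harmonic there, and their sum is $(B_j-A_j)G\varphi_*$. By (2.3), one of them is at least $c(B_j-A_j)G\varphi_*$ on $O(3\cdot4^j\delta)\setminus O(4^{j+1}\delta)$. The maximum principle extends this inequality to $O(4^{j+1}\delta)$. Thus $B_{j+1}-A_{j+1}\le(1-c)(B_j-A_j)$ as long as $4^j\delta\le\delta_0$. Since $B_0-A_0\le2$, the lemma follows. ∎

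### 2.3. On stationary measures

Fix a continuous function $u_*(s)$ with $\mathbf 1_{[-R,R]}\le u_*\le\mathbf 1_{[-R-1,R+1]}$.

**Lemma 2.4.** *(a) There is $c_0>0$ such that, for every $x\in\Gamma$ and every $x$-stationary $m$, the numbers $p_\pm=\int u_\pm\,dm$ satisfy*
$$p_\pm\ge0,\qquad p_++p_-\ge c_0\int u_*\,dm.$$
*The last integral is positive unless $m=0$.*

*(b) If $Q_x$ is invariant and ergodic, all $x$-stationary measures $m\ll Q_x$ are proportional.*

*Proof.* (a) Let $\varphi(s)$ be continuous, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. By invariance, $J=\int(\mathbf P_x-I)\varphi\,dm$ does not depend on the choice of $\varphi$. For $K\ge R+1$ we therefore have
$$
\int(\mathbf P_x-I)(s-K)^+dm=p_+-KJ,\qquad\int(\mathbf P_x-I)(s+K)^-dm=p_-+KJ.\tag{2.4}
$$
Both integrands are nonnegative: this is clear for $|s|\le R$, and it follows from Jensen's inequality elsewhere. Letting $K\to\infty$ gives $J=0$, and then $p_\pm\ge0$.

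Let $A$ be the asymptotic slope of $h_{R+1}$. Then $h_{R+1}-A|s|$ is constant outside a compact set. Hence (2.1) gives
$$A(p_++p_-)=\int(\mathbf P_x-I)h_{R+1}\,dm\ge2\int u_*\,dm.$$
Finally, $m\ge\kappa\,(T_e^x)_*m$ for each unit step $e$, so a nonzero $m$ charges $\{|s|\le R\}$.

(b) The integrands in (2.4) are bounded below on $\{|s-K|\le1/4\}$ and $\{|s+K|\le1/4\}$ respectively. Hence $m(|s|\le M)=O(M)$.

Take two such measures $m,m'$ and $c\ge0$, and put $\sigma=(m-cm')^+$. Then $\sigma\mathbf P_x\ge\sigma$. If $\chi\geq0$ is a smooth cutoff equal to $1$ near $0$, centering gives
$$\int\chi(s/M)\,d(\sigma\mathbf P_x-\sigma)=O(M^{-2}\cdot M).$$
So $\sigma$ is invariant. By ellipticity, the set $\{d\sigma/dQ_x>0\}$ is shift invariant modulo $Q_x$, hence null or conull. This holds for every $c$, and also with $m$ and $m'$ exchanged. The two densities are therefore proportional. ∎

## 3. The Green function and Hardy spaces

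### 3.1. An $L^q$ estimate on the membrane

Let $g(y)=\sum_ke^{-\varepsilon^2k}\,\mathbb P_{y_0}[X_k=y]$.

**Proposition 3.1.** *Assume* **H1**–**H2**. *There is $q>1$ such that, for every fixed $K$,*
$$
\varepsilon\sum_{|s(y)|\le K}g(y)^q\preceq1 .
$$

The proof perturbs a classical argument (see [6, Ch. III]): if a holomorphic function $F$ takes values in a sector $|\arg|\le\theta_0<\pi/2$, then $|F|^q\asymp\operatorname{Re}F^q$ for $q\theta_0<\pi/2$, and the circular means of $F^q$ are constant.

*Proof.* Let $S=\{y:|s(y)|\le3R+2\}$. We have $\varepsilon^2\sum g\preceq1$, and $\varepsilon\sum_Sg\preceq1$ by Lemma 2.1. By **H1**, $g(y+e)\succeq g(y)$ for unit steps $e$, so it suffices to bound the sum over $S$. For bounded $f$,
$$
\sum_yg\,\mathcal Lf=(e^{\varepsilon^2}-1)\sum_yg\,f-e^{\varepsilon^2}f(y_0).\tag{3.1}
$$

• *Folding the plane into the disc.* For $x\in\Gamma$, the equation
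$$\sum_z\mu_\pm(z)(z\cdot\tau+c\,z\cdot n)^2=0$$
has two conjugate nonreal roots $c$. Let $c_\pm(x)$ be the root with $\pm\operatorname{Im}c_\pm>0$. Let $A$ be the asymptotic slope of $h_R$, choose $\eta>0$ with $\eta A\le\min|\operatorname{Im}c_\pm|$, and put
$$
\begin{aligned}
\phi(x,s)={}&\operatorname{Re}c_+\,s^+-\operatorname{Re}c_-\,s^-\\
&+i\Big[\eta h_R(s)+(|\operatorname{Im}c_+|-\eta A)(s-R)^++(|\operatorname{Im}c_-|-\eta A)(s+R)^-\Big].
\end{aligned}
$$
Then $\phi(x,\cdot)$ is affine with slope $c_\pm$ for $\pm s\ge2R+1$. Its imaginary part is convex and $\succeq1+|s|$.

Let $k_0=2\pi/|\Gamma|$, and let $t:\Gamma\to\mathbb R/2\pi\mathbb Z$ be $k_0$ times arc length. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ near $\Gamma$ and supported in a thin collar. Writing $x=\pi(\varepsilon y)$ and $s=s(y)$, define
$$
\xi(y)=\chi(\varepsilon y)\exp\big(it(x)+ik_0\varepsilon\phi(x,s)\big).
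$$
Then $1-|\xi|\succeq|\rho|$, where $\rho=\rho(\varepsilon y)$. The increment $\Delta$ of $\xi$ in one step from $y$ is $O(\varepsilon)$.

For $y\in S$ we have $\xi(y)=e^{it(x)}+O(\varepsilon)$ and
$$
\mathbb E\Delta=ik_0\varepsilon e^{it(x)}d(y)+O(\varepsilon^2),\tag{3.2}
$$
where
$$
d(y)=\sum_zP_N(y,z)\big[z\cdot\tau+\phi(x,s+z\cdot n)-\phi(x,s)\big].
$$
The function $d$ is bounded. If $|s|\le R$, then $\operatorname{Im}d\ge2\eta$ by (2.1). If $|s|>R$, then $\operatorname{Re}d=0$ and $\operatorname{Im}d\ge0$, by centering and convexity. Hence $-id$ takes its values in a fixed sector $|\arg|\le\theta_0<\pi/2$.

Near a site $y\notin S$, the map $\xi$ is a smooth function of $\varepsilon y$, with derivatives bounded uniformly in $N$. Up to an error $O(|\rho|)$, its differential is $z\mapsto ik_0e^{it(x)}(z\cdot\tau+c_\pm z\cdot n)$. The choice of $c_\pm$ gives, off $S$,
$$
\mathbb E\Delta=O(\varepsilon^2),\qquad\mathbb E\Delta^2=O(\varepsilon^2|\rho|),\qquad\mathbb E|\Delta|^2\ge\varepsilon^2(c-C|\rho|).\tag{3.3}
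$$

• *The sites off $S$ are controlled by those of $S$.* Let $w=(1-v)e^{i\vartheta}$ with $v_0\varepsilon\le v\le1/2$, where $v_0$ is a large constant. Put $r(y)=|1-\bar w\xi(y)|$. Then $v\le r\le2$ and $r\succeq|\rho|$.

Let $\gamma\in\{1/2,2\}$. On $S$ we have $|\mathcal Lr^{-\gamma}|\preceq\varepsilon r^{-\gamma-1}$. Since $\partial_\xi\partial_{\bar\xi}r^{-\gamma}=\frac{\gamma^2}4|w|^2r^{-\gamma-2}$, Taylor's formula and (3.3) give, off $S$,
$$
\mathcal Lr^{-\gamma}\ge\varepsilon^2\big(c\,r^{-\gamma-2}-Cr^{-\gamma-1}-C\varepsilon r^{-\gamma-3}\big)\ge\varepsilon^2\big(c'r^{-\gamma-2}-C'\big).
$$
Insert $f=r^{-\gamma}$ in (3.1) and drop the last term, which is negative. Absorb $\varepsilon^2\sum g\,r^{-\gamma}$ by Young's inequality, and use $r\geq\varepsilon$ on $S$. We obtain
$$
\varepsilon^2\sum_{\mathbb Z^2}g\,r^{-\gamma-2}\preceq1+\varepsilon\sum_Sg\,r^{-\gamma-1}.\tag{3.4}
$$

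• *An almost holomorphic function.* Define
$$
F(w)=1-i\varepsilon\sum_{y\in S}g(y)d(y)\frac{1-|w|^2}{|e^{it(x)}-w|^2},\qquad U(w)=1+\varepsilon v\sum_Sg\,r^{-2}.
$$
Then $|\arg F|\le\theta_0$ and $|F|\asymp U$. For the lower bound, note that each site of $S$ is a bounded number of unit steps away from the membrane, where $\operatorname{Im}d\ge2\eta$. Differentiating the Poisson kernel gives
$$
\partial_{\bar w}F=-i\varepsilon\sum_Sg\,d\,e^{it(x)}\big(1-\bar we^{it(x)}\big)^{-2}.
$$

Now take $f=\xi/(1-\bar w\xi)$, which is holomorphic in $\xi$. By (3.2) and (3.3),
$$
\mathcal Lf=\begin{cases}ik_0\varepsilon\,d\,e^{it(x)}(1-\bar we^{it(x)})^{-2}+O(\varepsilon^2r^{-3})&\text{on }S,\\[2pt] O(\varepsilon^2r^{-2}+\varepsilon^3r^{-4})&\text{off }S.\end{cases}
$$
Using (3.1), and then (3.4) for both values of $\gamma$, we get
$$
\begin{aligned}
|\partial_{\bar w}F|&\preceq\varepsilon^2\sum_Sg\,r^{-3}+\varepsilon^3\sum_{\mathbb Z^2}g\,r^{-4}+\varepsilon^2\sum_{\mathbb Z^2}g\,r^{-5/2}+r(y_0)^{-1}\\
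&\preceq1+\varepsilon^2\sum_Sg\,r^{-3}+\varepsilon\sum_Sg\,r^{-3/2}+r(y_0)^{-1}.
\end{aligned}
$$
We have $\varepsilon\sum_Sg\,r^{-3}\le v^{-2}U$. Hölder's inequality gives $\varepsilon\sum_Sg\,r^{-3/2}\preceq(U/v)^{3/4}$. Thus
$$
|\partial_{\bar w}F|\preceq\big(\varepsilon v^{-2}+v^{-3/4}\big)U+r(y_0)^{-1}.\tag{3.5}
$$

• *Conclusion.* Choose $q>1$ with $q\theta_0<\pi/2$, and set
$$
M(v)=\int_0^{2\pi}\operatorname{Re}F^q\big((1-v)e^{i\vartheta}\big)\,d\vartheta\asymp\int_0^{2\pi}U^q\,d\vartheta\ge1 .
$$
Write $\partial_{\bar w}$ in polar coordinates. The angular derivative of $F^q$ has mean zero, so
$$|M'(v)|\preceq\int U^{q-1}|\partial_{\bar w}F|\,d\vartheta.$$
Also $\|r(y_0)^{-1}\|_{L^q(d\vartheta)}\preceq v^{1/q-1}$. By (3.5) and Hölder's inequality,
$$
|M'(v)|\preceq\big(\varepsilon v^{-2}+v^{-3/4}+v^{1/q-1}\big)M(v).
$$
The factor in parentheses has bounded integral over $[v_0\varepsilon,1/2]$, and $M(1/2)\preceq1$. Hence $M(v_0\varepsilon)\preceq1$.

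At $v=v_0\varepsilon$, we have $U\succeq g(y)$ on the arc $|\vartheta-t(x)|\le\varepsilon$, for each $y\in S$. These arcs have bounded overlap, so $\varepsilon\sum_Sg^q\preceq1$. ∎

### 3.2. Uniqueness for measurable coefficients

For a solution of $\mathrm{MP}(p,b)$ with initial law $\eta$, and for $\lambda>0$, let
$$\nu(E)=\mathbb E\int_0^\infty e^{-\lambda t}\mathbf 1_E(Z_t)\,dL_t.$$
Since $|\rho|\in\mathcal D$ and $\mathcal T|\rho|=1$, this measure is finite. The martingale property gives
$$
\mathbb E\int_0^\infty e^{-\lambda t}(\lambda-\mathcal A)f(Z_t)\,dt=\int f\,d\eta+\int\mathcal Tf\,d\nu\qquad(f\in\mathcal D).\tag{3.6}
$$

**Proposition 3.2.** *Suppose that $\mathrm{MP}(p,b)$ has a solution starting from each point of $\Gamma$. Then:*

*(i) for every solution, $\nu$ is absolutely continuous;*

*(ii) the law of a solution is determined by its initial law;*

*(iii) a Borel subset of $\Gamma$ which is $\nu$-null for every starting point in $\Gamma$ has zero length.*

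Identify $\Gamma$ with the unit circle by $x\mapsto e^{it(x)}$. Let $\mathsf C$ be the conjugate function operator and $H^r$ the Hardy spaces. We use the following classical facts [6].

- A finite measure whose negative Fourier coefficients vanish has a density in $H^1$ (F. and M. Riesz).
- A product of two $H^1$ functions with integrable boundary values belongs to $H^1$ (Smirnov).
- If $\theta$ is real and $\|\theta\|_\infty<\pi/2$, then $\mathsf C$ is bounded on $L^2(e^{\pm\mathsf C\theta})$ (Helson and Szegő).

The link between a measurable reflection angle and a holomorphic function with that argument appears in Burdzy, Chen, Marshall and Ramanan [4]. The square root device used below is in the spirit of Neuwirth and Newman [13].

*Proof.* For $\varphi\in C(\Gamma)$, let $\mathcal E\varphi$ be the bounded solution of $(\lambda-\mathcal A)f=0$ in $D_\pm$ with $f=\varphi$ on $\Gamma$. We have $\|\mathcal E\varphi\|_\infty\le\|\varphi\|_\infty$, and $\mathcal E\varphi\in\mathcal D$ when $\varphi$ is smooth.

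The Dirichlet-to-Neumann maps are classical pseudodifferential operators of order one, whose principal symbols are those of the tangent half-plane problems [17, Ch. 7]. With $\varphi'=\partial_\tau\varphi$, this means that
$$
\pm\partial_n(\mathcal E\varphi)_\pm=-\frac{\sqrt{\det a_\pm}}{n\cdot a_\pm n}\,\mathsf C\varphi'\mp\frac{\tau\cdot a_\pm n}{n\cdot a_\pm n}\,\varphi'+K_\pm\varphi .
$$
The operators $K_\pm$ have order zero, so they are bounded on $L^r$ and $W^{1,r}$ for $1<r<\infty$ [17, Ch. 13]. Consequently
$$
\mathbf T\varphi:=\mathcal T\mathcal E\varphi=-\alpha\,\mathsf C\varphi'+\beta\varphi'+K\varphi,\qquad K=pK_++(1-p)K_-.
$$
Here $\alpha$ and $\beta$ denote bounded real Borel functions, with $\inf\alpha>0$. By (3.6),
$$
\int\mathbf T\varphi\,d\nu=-\int\mathcal E\varphi\,d\eta\qquad(\varphi\in C^\infty(\Gamma)).\tag{3.7}
$$

Let $\theta=\arg(\alpha-i\beta)$, so that $\theta_1:=\|\theta\|_\infty<\pi/2$. Let $\Xi$ be the exponential of the holomorphic function with boundary values $i\theta-\mathsf C\theta$. Then $|\arg\Xi|\le\theta_1$ in the disc, so $\Xi^{\pm1}\in H^r$ for some $r>1$. Put $\varpi=|\Xi|=e^{-\mathsf C\theta}$ on $\Gamma$. Both spaces $L^2(\varpi^{\pm1})$ are contained in $L^1$, and both contain $L^r$ for large finite $r$.

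• *The measure $\nu$ has a density in $L^2(1/\varpi)$.* Apply (3.7) to $\varphi$ of mean zero. Since $W^{1,r}\subset L^\infty$, we get
$$
\Big|\int(-\alpha\,\mathsf C\varphi'+\beta\varphi')\,d\nu\Big|\le C_r\|\varphi'\|_r\qquad(1<r<\infty).
$$
So the distribution $e=\mathsf C(\alpha\nu)+\beta\nu$ belongs to $L^r$ for all $r<\infty$. In particular $\mathsf C(\alpha\nu)$ is a finite measure. By the F. and M. Riesz theorem, $\nu$ has a density $\psi$, which proves (i), and
$$
F=\alpha\psi+i\,\mathsf C(\alpha\psi)=\psi\,(\alpha-i\beta)+ie
$$
belongs to $H^1$.

We may assume $\nu\neq0$, so that $\operatorname{Re}F>0$ in the disc. The function $V=F/\Xi$ then satisfies $|\arg V|\le\pi/2+\theta_1<\pi$. On the boundary, $|\operatorname{Im}V|\le|e|/\varpi$, so $\operatorname{Im}V\in L^2(\varpi)\subset L^1$.

The square root $V^{1/2}$ takes its values in a sector of half-angle less than $\pi/2$. Hence it lies in $H^1$, and $(\operatorname{Im}V^{1/2})^2\le C|\operatorname{Im}V|$. It follows that $V^{1/2}\in H^2$, so $V\in H^1$ and $\operatorname{Re}V=\text{const}-\mathsf C\operatorname{Im}V$. The Helson–Szegő theorem gives $V\in L^2(\varpi)$. Therefore $F$ and $\psi$ belong to $L^2(1/\varpi)$.

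• *The operator $\mathbf T$ is Fredholm of index zero.* Consider the real spaces
$$Y=L^2(\varpi),\qquad \mathcal W=\{\varphi:\varphi'\in Y\}.$$
By the Cauchy–Schwarz inequality and the Arzelà–Ascoli theorem, $\mathcal W$ embeds compactly in $C(\Gamma)$. Thus $K:\mathcal W\to Y$ is compact.

Let $\mathcal H$ be the real vector space of $H^1$ functions with boundary values in $L^2(\varpi)$. The map $\varphi\mapsto\Phi=\varphi'+i\mathsf C\varphi'$ from $\mathcal W$ to $\mathcal H$ has a one-dimensional kernel. Its range is $\{\Phi(0)=0\}$, which has real codimension two. Its index is therefore $-1$. Moreover,
$$
-\alpha\,\mathsf C\varphi'+\beta\varphi'=-|\alpha-i\beta|\,\varpi^{-1}\operatorname{Im}(\Xi\Phi).
$$
By Smirnov's theorem, multiplication by $\Xi$ is an isomorphism from $\mathcal H$ onto $H^1\cap L^2(1/\varpi)$. By the Helson–Szegő theorem, $\operatorname{Im}$ maps the latter space onto the real space $L^2(1/\varpi)$. Its kernel consists of the real constants, so its index is $1$. Finally, multiplication by $|\alpha-i\beta|/\varpi$ is an isomorphism onto $Y$. Hence $\mathbf T:\mathcal W\to Y$ has index zero.

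• *Conclusion.* Smooth functions are dense in $\mathcal W$, and $\psi\in L^2(1/\varpi)$. So (3.7) extends to all $\varphi\in\mathcal W$. If $\mathbf T\varphi=0$, taking $\eta=\delta_x$ gives $\varphi(x)=0$ for every $x\in\Gamma$. Thus $\mathbf T$ is injective, hence onto, and
$$
\nu(E)=-\int\mathcal E\,\mathbf T^{-1}\mathbf 1_E\,d\eta .
$$
If the left side vanishes for all $\eta=\delta_x$ with $x\in\Gamma$, then $\mathbf T^{-1}\mathbf 1_E=0$. This proves (iii).

The same formula shows that $\eta$ and $\lambda$ determine $\nu$. For $\varphi\in C_c^\infty(\mathbb R^2\setminus\Gamma)$, solve $(\lambda-\mathcal A)f=\varphi$ with $f=0$ on $\Gamma$. Then (3.6) determines the Laplace transform of $t\mapsto\mathbb E\varphi(Z_t)$. Since $Z$ is continuous and spends zero time on $\Gamma$, the law of each $Z_t$ is determined by $\eta$.

Finally, weight the law of a solution by a bounded positive function of $(Z_{t_1},\dots,Z_{t_k})$, where $t_1<\dots<t_k$, and shift time by $t_k$. After normalization, this is again a solution. By induction on $k$, all finite-dimensional distributions are determined. This proves (ii). ∎

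## 4. Proof of the main results

We follow the occupation measure approach to averaging of Kurtz [10]. Assume that $\varepsilon X_0$ converges, and consider the random measures
$$
\mathbf m^N=\varepsilon\sum_{k\geq0}\delta_{(\varepsilon^2k,\ \omega^N(X_k))}\qquad\text{on }[0,\infty)\times\Omega .
$$
We check in Subsection 4.4 that the pairs $(Z^N,\mathbf m^N)$ are tight. We also check that, for any limit point $(Z,\mathbf m)$, the process $Z$ is continuous and $\mathbf m$ charges no single time. Let $(\mathcal F_t)$ be the filtration generated by $Z$ and $\mathbf m$ up to time $t$.

### 4.1. Properties of the limit points

The measure $\mathbf m$ is carried by $\{t:Z_t\in\Gamma\}\times\Omega_0$. By Lemma 2.1(b), $Z$ spends zero time on $\Gamma$. For $\iota\in\{+,-,0,*\}$, put
$$
A^\iota_t=\int_{[0,t]\times\Omega}u_\iota(Z_r,\omega)\,\mathbf m(dr,d\omega).
$$
These processes are continuous, adapted and of finite variation.

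Let $f\in\mathcal D$. Taylor's formula on each side of $\Gamma$ gives
$$
\begin{aligned}
\mathcal L\big(f(\varepsilon\,\cdot)\big)={}&\varepsilon^2\mathcal Af\,\mathbf 1_{\{|s|>R\}}+\varepsilon\big(u_+\partial_nf_+-u_-\partial_nf_-+u_0\partial_\tau f\big)\\
&+O\big(\varepsilon^3+\varepsilon^2\mathbf 1_{\{|s|\le R\}}\big),
\end{aligned}
$$
where the middle term is evaluated at $(\pi(\varepsilon y),\omega^N(y))$. The corresponding martingales are bounded in $L^2$ on bounded time intervals. Passing to the limit, we find that
$$
f(Z_t)-\int_0^t\mathcal Af(Z_r)\,dr-\int_0^t\big(\partial_nf_+(Z)\,dA^+-\partial_nf_-(Z)\,dA^-+\partial_\tau f(Z)\,dA^0\big)\tag{4.1}
$$
is a martingale.

Next, let $\varphi\in C_c(\Omega)$. The process $\varepsilon\varphi(\omega^N(X_k))$ is $O(\varepsilon)$. Its martingale part at time $N^2t$ has variance $\preceq\varepsilon\,\mathbb E\ell_t^K$ for a suitable $K$, which tends to $0$. Hence its compensator tends to $0$, that is,
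$$
\int_{[0,t]\times\Omega}(\mathbf P_{Z_r}\varphi-\varphi)\,d\mathbf m=0\qquad\text{for all }t,\text{ a.s.}\tag{4.2}
$$

Define a measure $\bar m$ on $\Gamma\times\Omega$ by
$$\int\varphi\,d\bar m=\mathbb E\int e^{-t}\varphi(Z_t,\omega)\,\mathbf m(dt,d\omega).$$
Let $q'=q/(q-1)$. For continuous $\varphi\ge0$ supported in $\{|s|\le K\}$, Fatou's lemma, Hölder's inequality and Proposition 3.1 give
$$
\int\varphi\,d\bar m\le C_K\liminf_N\Big(\varepsilon\sum_y\varphi(\varepsilon y,\omega^N(y))^{q'}\Big)^{1/q'}.\tag{4.3}
$$
The set $\{|s|\le K\}$ contains boundedly many sites per unit length of $N\Gamma$. So the restriction of $\bar m$ to $\{|s|\le K\}$ projects to a measure on $\Gamma$ with an $L^q$ density, and we may write $\bar m=dx\,\bar m_x(d\omega)$. Applying (4.2) to a countable dense family of test functions shows that $\bar m_x$ is $x$-stationary for a.e. $x$.

### 4.2. Proof of Theorem 1.1

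Write $\mathbf u=(u_+,u_-,u_0)$ and $\mathbf A=(A^+,A^-,A^0)$. We regard $\mathbf u$ and $u_*$ as functions of the site $y$, so that $|\mathbf u|\preceq u_*$. The aim is to show that $d\mathbf A=\mathbf j(Z)\,dA^*$ for a deterministic function $\mathbf j$.

• *Choice of the subsequence.* For each $i\geq1$, fix a finite $2^{-i}$-net of $\Gamma$, and let $x_i(x)$ be a Borel choice of a point of the net nearest to $x$. Put
$$\chi_{i,x}(x')=(1-2^i|x'-x_i(x)|)^+.$$
These functions form a countable family, and we evaluate them at $x'=\varepsilon y$. Choose sites $y^N_*$ with $\operatorname{dist}(\varepsilon y_*^N,\Gamma)\ge1$. Extract a subsequence along which all the bounded ratios
$$
G(\chi_{i,x}\mathbf u)(y_*^N)\big/G(\chi_{i,x}u_*)(y_*^N)
$$
converge, and call the limits $\mathbf j_i(x)$. Let $\mathbf j=(j_+,j_-,j_0)$ be $\lim_i\mathbf j_i$ where this limit exists, and $0$ elsewhere. It is a bounded Borel function.

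• *Independence of the starting point.* We claim that, along this subsequence, for every continuous $\mathbf k:\Gamma\to\mathbb R^3$,
$$
\limsup_N\,\sup_y\big|\varepsilon\,G\big(\mathbf u-(\mathbf k\circ\pi)\,u_*\big)(y)\big|\preceq\|\mathbf j-\mathbf k\|_{q'}.\tag{4.4}
$$
Let $y^N$ be any starting points, with Green functions $g$. After a further extraction, $\varepsilon y^N\to\bar x\in\mathbb R^2\cup\{\infty\}$, and the measures
$$\varepsilon\sum_y g\,\mathbf u\,\delta_{\varepsilon y},\qquad \varepsilon\sum_y g\,u_*\,\delta_{\varepsilon y}$$
converge weakly to measures $\boldsymbol\sigma$ and $\sigma_*$ on $\Gamma$. We have $|\boldsymbol\sigma|\preceq\sigma_*$. By Proposition 3.1, $\sigma_*$ has a density with $L^q$ norm $\preceq1$.

Let $x\ne\bar x$ be a Lebesgue point of both densities at which the density of $\sigma_*$ is positive. Comparing $y^N$ with $y_*^N$ by Lemma 2.3 gives, for large $i$,
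$$
\left|\frac{\int\chi_{i,x}\,d\boldsymbol\sigma}{\int\chi_{i,x}\,d\sigma_*}-\mathbf j_i(x)\right|\le C(x)\,2^{-i\gamma}.
$$
Letting $i\to\infty$ yields $\boldsymbol\sigma=\mathbf j\,\sigma_*$. The expression inside the absolute value in (4.4), evaluated at $y^N$, therefore tends to $\int(\mathbf j-\mathbf k)\,d\sigma_*$. Hölder's inequality proves the claim.

• *Identification.* Let $(Z,\mathbf m)$ be a limit point along the subsequence. Let $\Theta$ be a continuous functional of the past up to time $t$, with $|\Theta|\le1$. The Markov property of the walk and (4.4) give
$$
\Big|\mathbb E\Big[\Theta\int_t^\infty e^{-r}\big(d\mathbf A_r-\mathbf k(Z_r)\,dA^*_r\big)\Big]\Big|\preceq\|\mathbf j-\mathbf k\|_{q'} .
$$
The passage to the limit is justified by the moment bound of Lemma 2.1. By (4.3), replacing $\mathbf k$ by $\mathbf j$ on the left costs an error of the same order.

Let $\mathbf k\to\mathbf j$ in $L^{q'}$. We find that $\int_0^te^{-r}(d\mathbf A_r-\mathbf j(Z_r)\,dA_r^*)$ is a martingale. It is continuous and of finite variation, so it vanishes. Thus $d\mathbf A=\mathbf j(Z)\,dA^*$, and in particular
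$$
\int\mathbf u\,d\bar m_x=\mathbf j(x)\int u_*\,d\bar m_x\qquad\text{for a.e. }x.\tag{4.5}
$$

By Lemma 2.4(a) and (4.5), the measure $dA^*$ is carried by the times when $Z$ lies in the set $\{j_\pm\ge0,\ j_++j_-\ge c_0\}$. On this set, define
$$
p=\frac{j_+}{j_++j_-},\qquad b=\frac{j_0}{j_++j_-},
$$
and put $(p,b)=(1/2,0)$ elsewhere. Then $L=A^++A^-$ is nondecreasing, and (4.1) says that $Z$ solves $\mathrm{MP}(p,b)$.

The functions $p$ and $b$ depend neither on the starting point nor on the limit point. Hence solutions exist from every starting point, and Proposition 3.2 makes them unique in law. Together with tightness, this proves Theorem 1.1. ∎

### 4.3. Proof of Theorem 1.2 and Corollary 1.3

As in the work of Papanicolaou and Varadhan [14] and Lawler [11] on balanced environments, the $L^q$ bound produces an absolutely continuous invariant measure.

Take a subsequence and functions $p,b$ as in Subsection 4.2. Under **H3**, the right side of (4.3) equals $C_K\|\varphi\|_{L^{q'}(dx\,Q_x)}$. Hence $\bar m_x\ll Q_x$ for a.e. $x$.

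Call $x$ *good* if the normalized measure $m_x$ of Theorem 1.2 exists, is unique, and gives the values $p(x)$ and $b(x)$. By Lemma 2.4 and (4.5), a.e. $x$ with $\bar m_x\ne0$ is good. So, for each starting point, $\nu$ is carried by a Borel set of good points.

Choose a Borel set of good points of maximal length. By Proposition 3.2(i), its complement is $\nu$-null for every starting point. By Proposition 3.2(iii), this complement has zero length. Thus a.e. $x$ is good.

The coefficients obtained from different subsequences therefore agree almost everywhere. By Proposition 3.2(i), they define the same martingale problem. Hence the whole sequence converges, and Theorem 1.2 is proved.

For Corollary 1.3, we verify **H3**. We first show that
$$
\varepsilon\sum_y\delta_{(\varepsilon y,\,s(y))}\longrightarrow dx\,ds\qquad\text{vaguely.}\tag{4.6}
$$
Let $\varphi$ be continuous with compact support. Let $I_{N,V}(x)$ be $V^{-1}$ times the sum of $\varphi(x,s(y))$ over the sites which project onto the arc of $N\Gamma$ of length $V$ starting at $Nx$. For fixed $V\geq1$,
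$$\varepsilon\sum_y\varphi(\varepsilon y,s(y))=\int_\Gamma I_{N,V}(x)\,dx+o(1).$$
As $N\to\infty$, the arc becomes a straight segment. If $n(x)$ has irrational slope, unique ergodicity of the linear flow on the torus gives
$$
\lim_{V\to\infty}\limsup_{N\to\infty}\Big|I_{N,V}(x)-\int\varphi(x,s)\,ds\Big|=0 .
$$
Since $I_{N,V}$ is uniformly bounded, (4.6) follows.

• *Pattern rules.* Let $\mu_{x,s}$ be the law attached to the pattern $\{z\in\Lambda:s+z\cdot n(x)>0\}$. Suppose that $(\varepsilon y,s(y))\to(x,s)$ with $s\notin\mathbb Z^2\cdot n(x)$. Then
$$\omega^N(y)\to\big(s,(\mu_{x,\,s+y'\cdot n(x)})_{y'}\big).$$
By (4.6), the convergence in **H3** holds, with $Q_x$ the image of $ds$ under this map. This measure is invariant. It is ergodic because $\mathbb Z^2\cdot n(x)$ is dense in $\mathbb R$.

• *Independent laws.* Take a test function depending on finitely many coordinates of $\omega$. The sum in **H3** then has $O(N)$ bounded terms with a finite range of dependence. After normalization, its fourth central moment is $O(N^{-2})$. By the Borel–Cantelli lemma and (4.6), the convergence in **H3** holds almost surely. The measure $Q_x$ is an equivariant image of the product of $ds$ with the law of $(\mu_y)$.

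To prove ergodicity, choose $z_i\to\infty$ in $\mathbb Z^2$ with $z_i\cdot n(x)\to0$. By mixing and continuity of translations, the shifts by $z_i$ of a bounded function converge weakly to its average over $(\mu_y)$. An invariant function therefore depends only on $s$, and so it is constant. ∎

### 4.4. Tightness of the sequence $(Z^N,\mathbf m^N)$

Martingales with increments $O(\varepsilon)$, observed on the time scale $N^2$, are tight with continuous limit points. By Lemma 2.1(a), the same holds for $\ell^K$, for every $K$.

The process $Z^N$ is the sum of such a martingale and a drift whose variation is dominated by $R\,\ell^R$, up to $O(\varepsilon)$. Hence it is tight, with continuous limit points.

Finally, $\{|s|\le K\}$ is compact in $\Omega$, and $\mathbf m^N([0,t)\times\{|s|\le K\})=\ell_t^K$. Thus $(\mathbf m^N)$ is tight for the vague topology, and its limit points charge no single time. ∎
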